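\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\dr}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LIM}{\operatorname*{LIM}_{T \to \infty}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\title{Invariant Measures from Generalized Time Averages:\\
A Short Proof and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{S(t)\}_{t \geq 0}$ be a continuous semigroup with a global attractor
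$\cA$ on a complete separable metric space $X$. Chekroun and Glatt-Holtz proved
that each generalized Banach limit and each initial distribution $\m_0$
determine an invariant probability measure $\m$, supported in $\cA$, with
\[
  \int_X \varphi \dr\m
  = \LIM \frac1T \int_0^T\!\! \int_X \varphi(S(t)x) \dr\m_0(x) \dr t
\]
for all bounded continuous $\varphi$, and for all continuous $\varphi$ when
$\m_0$ is a point mass.

We prove both assertions by one argument of less than a page. Dini's theorem,
applied on each orbit separately, shows that the right hand side is a Daniell
integral on $X$. There is no need to transfer the functional to the attractor,
to extend functions, to approximate $\m_0$, or to extract a convergent sequence
of measures. The proof works in every metric space. As applications, we obtain
the formula for unbounded observables under general initial distributions, and
for systems which have precompact orbits but no attractor.
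\end{abstract}

\section{Introduction}

The long time statistics of a dynamical system are measured through time
averages and modeled by invariant measures. Since time averages need not
converge, one way to connect the two is to replace their limit by a
generalized Banach limit. This always yields a positive linear functional of
the bounded observables. When the phase space is not compact, however, such a
functional need not come from a countably additive measure, and the problem is
to show that it does.

The use of generalized limits to produce invariant measures goes back at least
to Oxtoby and Ulam \cite{OU39}. For the Navier--Stokes equations the method was
developed in \cite{FT75, BCFM95, FMRT01}, where the measure comes from the
Kakutani--Riesz theorem on a compact absorbing set. Wang \cite{Wan09} and
{\L}ukaszewicz, Real and Robinson \cite{LRR11} treated semigroups without such
a set by means of weak topologies on reflexive Banach spaces. The latter paper
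also covers single trajectories in complete separable metric spaces.

Chekroun and Glatt-Holtz \cite[Theorems 2.1 and 2.2]{CGH12} obtained the
general result, for any initial distribution $\m_0$ on such a metric space.
Their proof starts from a covering lemma on continuous functions near a compact
set. With it they show that the functional depends only on the values of an
observable on the attractor $\cA$. They then transfer the functional to
$C(\cA)$ by Dugundji's extension theorem and apply the Kakutani--Riesz theorem.
This is done once for point masses and again for $\m_0$ of bounded support. A
general $\m_0$ is reached by conditioning on compact sets, which exist by
tightness, and passing to a limit with Prokhorov's theorem.

The construction was later carried to non-autonomous systems in \cite{LR14}.
The shortest version of it that we know is due to Rosa and Temam
\cite[Section 3.3]{RT20}. They work in normal spaces and need only a compact
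set that attracts the trajectory under study. Their argument also transfers the
functional to that set, now by Tietze's theorem. It concerns one trajectory and
bounded observables, so it does not give the whole of the result in
\cite{CGH12}.

Here we leave the functional $\fL$ on $X$, where it is defined, and use the
evident bound
\[
  |\fL(\varphi)| \leq \int_X \sup_{t \geq 0} |\varphi(S(t)x)| \dr\m_0(x).
\]
Each orbit is precompact. Hence, if continuous functions $\varphi_n$ decrease
to zero, so do the corresponding integrands, by Dini's theorem, and
$\fL(\varphi_n) \to 0$. This is Daniell's condition for $\fL$ to be an
integral. Because compactness is used on one orbit at a time, no uniformity in
$x$ is required and all initial distributions are treated alike. Apart from
Dini's theorem and dominated convergence, the only tool is the Daniell--Stone
representation theorem, which takes the place of the Kakutani--Riesz theorem.

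Section~\ref{sec:main} fixes notation and states the result, and
Section~\ref{sec:proof} proves it. Section~\ref{sec:app} records what else the
proof gives. An Appendix reproduces the short classical proof of the
representation theorem, so that the reader can check that no difficulty has
been moved there.

\section{Notation, background and statement of the main result}
\label{sec:main}

Let $(X,d)$ be any metric space. We write $C(X)$ for the real continuous
functions on $X$, $C_b(X)$ for the bounded ones, and $Pr(X)$ for the Borel
probability measures. The symbols $\downarrow$ and $\uparrow$ denote monotone
pointwise convergence.

A \emph{continuous semigroup} is a family of maps $S(t): X \to X$, $t \geq 0$,
such that $S(0) = \mathrm{Id}$, $S(t+s) = S(t)S(s)$, and $S(t)x$ is continuous
in each of $t$ and $x$ separately. A \emph{global attractor} is a compact set
$\cA$ with $S(t)\cA = \cA$ for all $t$ which attracts every bounded set. We
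use only that
\begin{equation}\label{eq:attr}
  \cA \text{ is compact and } \lim_{t \to \infty} d(S(t)x, \cA) = 0
  \text{ for every } x \in X.
\end{equation}

A measure $\m \in Pr(X)$ is \emph{invariant} if it equals its image under every
$S(t)$. Since $\cA$ is compact, $\operatorname{supp}(\m) \subseteq \cA$ is
equivalent to $\m(\cA) = 1$. For an open set $U$ we have
\begin{equation}\label{eq:open}
  u_n := \min\{1,\, n\, d(\cdot, X \setminus U)\} \in C_b(X), \qquad
  u_n \uparrow \mathbf{1}_U
\end{equation}
(with $u_n = 1$ if $U = X$). Thus the integrals of functions in $C_b(X)$
determine $\m$ on open sets, and therefore determine $\m$.

We use the Daniell--Stone theorem in the following form; see
\cite[Theorem 4.5.2]{Dud02} or the Appendix.

\begin{Lem}[Daniell--Stone]\label{lem:DS}
Let $\cV$ be a vector space with $C_b(X) \subseteq \cV \subseteq C(X)$ such
that $|\varphi| \in \cV$ whenever $\varphi \in \cV$. Let $\fL$ be a positive
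linear functional on $\cV$ with $\fL(1) = 1$, and suppose that
\begin{equation}\label{eq:daniell}
  \varphi_n \in \cV,\ \varphi_n \downarrow 0
  \quad \Longrightarrow \quad \fL(\varphi_n) \to 0.
\end{equation}
Then there is $\m \in Pr(X)$ such that every $\varphi \in \cV$ is
$\m$-integrable and $\fL(\varphi) = \int_X \varphi \dr\m$.
\end{Lem}

\begin{Def}
A \emph{generalized Banach limit} $\LIM$ is a positive linear functional on the
bounded real functions on $[0,\infty)$ which agrees with $\lim_{T \to \infty}$
whenever that limit exists.
\end{Def}

\noindent In particular $|\LIM g(T)| \leq \sup |g|$. Averages
$\frac1T \int_0^T$ are given the value $0$ at $T = 0$.

The next statement contains Theorems 2.1 and 2.2 of \cite{CGH12}, where $X$ is
also assumed to be complete and separable.

\begin{Thm}\label{thm:main}
Let $\{S(t)\}_{t \geq 0}$ be a continuous semigroup with a global attractor
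$\cA$ on a metric space $X$. Let $\LIM$ be a generalized Banach limit and let
$\m_0 \in Pr(X)$. Then exactly one $\m \in Pr(X)$ satisfies
\begin{equation}\label{eq:main}
  \int_X \varphi \dr\m
  = \LIM \frac1T \int_0^T\!\! \int_X \varphi(S(t)x) \dr\m_0(x) \dr t
\end{equation}
for all $\varphi \in C_b(X)$. This measure is invariant, and
$\operatorname{supp}(\m) \subseteq \cA$. If $\m_0 = \delta_{x_0}$ for some
$x_0 \in X$, then \eqref{eq:main} holds for all $\varphi \in C(X)$.
\end{Thm}

\begin{Rmk}
The ingredients of the proof are classical. It is well known that
\eqref{eq:attr} makes orbits precompact. Combining Dini's theorem with
Lemma~\ref{lem:DS} is a textbook route to the Kakutani--Riesz theorem on a
compact space \cite[Section 7.4]{Dud02}. Invariance follows from the time shift
argument of Krylov and Bogoliubov \cite{KB37}, as in \cite{FMRT01, CGH12}. What
we have not seen elsewhere is the use of Dini's theorem orbit by orbit, under
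the integral against $\m_0$.
\end{Rmk}

\section{Proof of the main result}
\label{sec:proof}

For $\varphi \in C(X)$ define the maximal function
\[
  \varphi^*(x) := \sup_{t \geq 0} |\varphi(S(t)x)|, \qquad x \in X.
\]
As a supremum of continuous functions it is lower semicontinuous, hence Borel.

\begin{Lem}\label{lem:orbit}
Assume \eqref{eq:attr} and let $x \in X$. Then the orbit
$\{S(t)x : t \geq 0\}$ has compact closure. Consequently:
\begin{itemize}
\item[(a)] $\varphi^*(x) < \infty$ for every $\varphi \in C(X)$;
\item[(b)] if $\varphi_n \in C(X)$ and $\varphi_n \downarrow 0$, then
$\varphi_n^*(x) \downarrow 0$.
\end{itemize}
\end{Lem}

\begin{proof}
We show that any sequence $S(t_n)x$ has a convergent subsequence. We may assume
that $t_n \to t \in [0,\infty]$. If $t < \infty$, then $S(t_n)x \to S(t)x$. If
$t = \infty$, choose $a_n \in \cA$ with $d(S(t_n)x, a_n) \to 0$. A subsequence
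of $(a_n)$ converges, and $S(t_n)x$ converges along it. So the closure of the
orbit is compact. On this closure $\varphi$ is bounded, which gives (a), and
$\varphi_n \to 0$ uniformly by Dini's theorem, which gives (b).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}:}

\noindent{\bf Step 1: The functional.} Let
\[
  \cV := \Big\{ \varphi \in C(X) : \int_X \varphi^* \dr\m_0 < \infty \Big\}.
\]
This is a vector space, since $(\varphi + \psi)^* \leq \varphi^* + \psi^*$. It
is closed under absolute values and contains $C_b(X)$. If $\m_0$ is a point
mass, then $\cV = C(X)$ by Lemma~\ref{lem:orbit}(a).

For $\varphi \in \cV$ put $g_\varphi(t) := \int_X \varphi(S(t)x) \dr\m_0(x)$.
The integrand is dominated by $\varphi^*$, so $g_\varphi$ is continuous and
$|g_\varphi| \leq \int_X \varphi^* \dr\m_0$. Hence
$\fL(\varphi) := \LIM \frac1T \int_0^T g_\varphi(t) \dr t$ is a positive linear
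functional on $\cV$, with $\fL(1) = 1$ and
\begin{equation}\label{eq:bound}
  |\fL(\varphi)| \leq \int_X \varphi^* \dr\m_0 .
\end{equation}

\noindent{\bf Step 2: The measure.} Let $\varphi_n \in \cV$ with
$\varphi_n \downarrow 0$. Then $\varphi_n^* \downarrow 0$ by
Lemma~\ref{lem:orbit}(b), and $\varphi_1^*$ is $\m_0$-integrable. By
\eqref{eq:bound} and dominated convergence, $\fL(\varphi_n) \to 0$.
Lemma~\ref{lem:DS} now gives $\m \in Pr(X)$ satisfying \eqref{eq:main} for all
$\varphi \in \cV$, which covers both classes of observables in the theorem.
Uniqueness holds because $C_b(X)$ determines $\m$.

\medskip
\noindent{\bf Step 3: Invariance and support.} Let $s \geq 0$ and
$\varphi \in C_b(X)$. Then $\varphi \circ S(s) \in C_b(X)$ and
$g_{\varphi \circ S(s)}(t) = g_\varphi(t+s)$. The averages of
$g_{\varphi \circ S(s)}$ and $g_\varphi$ over $[0,T]$ therefore differ by at
most $2s \sup|\varphi| / T$, which tends to zero. Thus
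$\int_X \varphi \circ S(s) \dr\m = \int_X \varphi \dr\m$, and $\m$ is
invariant.

Finally let $\rho := \min\{1, d(\cdot, \cA)\}$. By \eqref{eq:attr} and
dominated convergence, $g_\rho(t) \to 0$ as $t \to \infty$. Its averages also
tend to zero, so $\int_X \rho \dr\m = 0$. Since $\rho > 0$ outside $\cA$, we
have $\m(\cA) = 1$. \qed

\section{Application to unbounded observables and to systems without an attractor}
\label{sec:app}

Except in locating the support, the attractor served only to make orbits
precompact. The proof therefore gives the following.

\begin{Thm}\label{thm:general}
Let $\{S(t)\}_{t \geq 0}$ be a continuous semigroup on a metric space $X$, and
let $\LIM$ be a generalized Banach limit. Let $\m_0 \in Pr(X)$, and suppose
that the orbit of $\m_0$-almost every point has compact closure. Then there is
a unique invariant $\m \in Pr(X)$ such that \eqref{eq:main} holds for every
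$\varphi \in C(X)$ with $\int_X \varphi^* \dr\m_0 < \infty$.
\end{Thm}

\begin{proof}
By Dini's theorem, conclusion (b) of Lemma~\ref{lem:orbit} holds for
$\m_0$-almost every $x$, and this suffices for dominated convergence in Step 2.
The definition of $\fL$ and the proofs of uniqueness and invariance are
unchanged.
\end{proof}

As a first example, take the two dimensional Navier--Stokes equations with
memory, in the setting of \cite[Section 4.1]{CGH12}. It is shown there that the
semigroup has a global attractor, and the energy estimate gives
$\|S(t)x\|^2 \leq C(1 + \|x\|^2)$ with $C$ independent of $t$ and $x$. If
$\m_0$ has a finite second moment, Theorem~\ref{thm:general} thus yields
\eqref{eq:main} for every continuous observable of at most quadratic growth,
including the energy $\|x\|^2$.

As a second example, let $X$ be the complex space $\ell^2$ and let
$S(t)x = (e^{i\lambda_k t} x_k)_{k \geq 1}$ with $\lambda_k \in \R$. This is a
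linear Schr\"odinger flow with pure point spectrum. It preserves the norm, so
it has no global attractor. However, the orbit of $x$ lies in the compact set
$\{y : |y_k| \leq |x_k| \text{ for all } k\}$, and Theorem~\ref{thm:general}
applies to every $\m_0$.

\section*{Appendix: the Daniell--Stone theorem}

The following derivation from Carath\'eodory's extension theorem is not new. It
is due to Zaanen and to Kindler; see \cite{Kin83} and
\cite[Section 4.5]{Dud02}.

\begin{proof}[Proof of Lemma~\ref{lem:DS}]
The space $\cV$ is closed under pointwise maxima $\vee$ and minima $\wedge$.
For $f, g \in \cV$ let
$R(f,g) := \{(x,r) \in X \times \R : f(x) \leq r < g(x)\}$. Since
$R(f,g) = R(f, f \vee g)$, each such set can be written with $f \leq g$. These
sets form a semiring, because for $h \leq k$
\begin{align*}
  R(f,g) \cap R(h,k) &= R(f \vee h, g \wedge k), \\
  R(f,g) \setminus R(h,k) &= R(f, g \wedge h) \sqcup R(f \vee k, g).
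\end{align*}
For $f \leq g$ set $\nu(R(f,g)) := \fL(g-f)$. This is well defined, as
$g(x) - f(x)$ is the length of the section over $x$. If $R(f,g)$ is the
disjoint union of sets $R(f_n,g_n)$ with $f_n \leq g_n$, then comparing lengths
of sections gives $g - f - \sum_{n \leq N} (g_n - f_n) \downarrow 0$. By
\eqref{eq:daniell}, $\nu$ is countably additive. By Carath\'eodory's theorem it
extends to a measure on the generated $\sigma$-algebra.

Let $U$ be open, let $u_n$ be as in \eqref{eq:open}, and let $c \geq 0$. The
sets $R(0, c u_n)$ increase to $U \times [0,c)$, which is therefore measurable
and has measure $c \lim_n \fL(u_n)$. It follows that
$\m(E) := \nu(E \times [0,1))$ defines a Borel probability measure, and that
$\nu(U \times [a,b)) = (b-a)\,\m(U)$ for $0 \leq a \leq b$.

Now let $0 \leq f \in \cV$ and $U_{n,j} := \{f > j 2^{-n}\}$. The functions
$s_n := 2^{-n} \sum_{j \geq 1} \mathbf{1}_{U_{n,j}}$ increase to $f$. The sets
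\[
  \{(x,r) : 0 \leq r < s_n(x)\}
  = \bigsqcup_{j \geq 1} U_{n,j} \times \big[(j-1)2^{-n},\, j2^{-n}\big)
\]
have $\nu$-measure $\int_X s_n \dr\m$ and increase to $R(0,f)$. Letting
$n \to \infty$ gives $\int_X f \dr\m = \fL(f) < \infty$. For general
$f \in \cV$, apply this to the positive and negative parts.
\end{proof}

\end{document}
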